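\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\fail}{\textsf{FAIL}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{On the Space Complexity of $\ell_2$ Sampling in Turnstile Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the memory needed for $\ell_2$ sampling in one pass over a
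turnstile stream. The stream updates a vector $x\in\Z^n$, and the algorithm
must return index $i$ with probability $(1\pm\nu)x_i^2/\norm{x}_2^2$, up to a
polynomially small additive error. It may declare failure with probability
$\delta$. For constant $\nu$ and $\delta$, the work of Jowhari, Sa\u{g}lam and
Tardos (\emph{PODS} 2011) places the answer between $\Omega(\log^2 n)$ and
$O(\log^3 n)$ bits. Jayaram and Woodruff (\emph{FOCS} 2018) attained the upper
bound with $\nu=0$ and asked whether the third logarithm is necessary.

We prove that it is. For all constants $\nu\ge0$ and $\delta<1$, every $\ell_2$
sampler uses $\Omega(\log^3 n)$ bits, even on streams of at most $n$ unit
updates. The algorithm need not be a linear sketch. We also show that, for
constant $\nu>0$, $O(\log^3 n)$ bits suffice for failure probability
$1/\mathrm{poly}(n)$, where repetition gives $O(\log^4 n)$. Thus the space
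complexity of approximate $\ell_2$ sampling is $\Theta(\log^3 n)$ for all
$\delta$ from $1/\mathrm{poly}(n)$ to any constant below $1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Sampling a coordinate of a vector that changes by insertions and deletions is
one of the basic tasks in streaming. The first $\ell_p$ samplers for this
setting, with $0<p\le2$, are due to Monemizadeh and Woodruff~\cite{MW10}. We
start with the definition.

Fix a constant $c\ge2$. A \emph{turnstile stream} is a sequence of updates
$x_i\gets x_i+\Delta$ to a vector $x\in\Z^n$ that is initially zero. The
$\Delta$'s are integers whose absolute values sum to at most $n^c$.

\begin{definition}[$\ell_2$ sampler]\label{def:sampler}
For $x\ne0$ let $\pi_i(x):=x_i^2/\norm{x}_2^2$. A
\emph{$(\nu,\delta)$-sampler} is a randomized one-pass algorithm whose output
$\out$ lies in $[n]\cup\{\fail\}$ and which, on every stream with final vector
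$x\neq0$, satisfies $\Pr[\out=\fail]\le\delta$ and
\[
\bigl|\Pr[\out=i\mid\out\ne\fail]-\pi_i(x)\bigr|\le\nu\,\pi_i(x)+n^{-c}
\qquad\text{for all }i\in[n].
\]
The sampler is \emph{perfect} if $\nu=0$. Replacing $\pi_i(x)$ by
$|x_i|^p/\norm{x}_p^p$ defines $\ell_p$ samplers.
\end{definition}

Building on the precision sampling of Andoni, Krauthgamer and
Onak~\cite{AKO11}, Jowhari, Sa\u{g}lam and Tardos~\cite{JST11} showed that for
every fixed $p<2$ and constant $\nu,\delta>0$ the space complexity of $\ell_p$
sampling is $\Theta(\log^2n)$ bits. Kapralov, Nelson, Pachocki, Wang, Woodruff
and Yahyazadeh~\cite{KNPWWY17} strengthened the lower bound to
$\Omega(\log^2n\cdot\log(1/\delta))$ for $\delta\ge1/\mathrm{poly}(n)$. Jayaram
and Woodruff~\cite{JW21} then constructed perfect samplers for $p<2$ that use
$O(\log^2n\cdot(\log\log n)^2\cdot\log(1/\delta))$ bits.

The case $p=2$ has resisted these methods. The lower bounds above apply to it,
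but the samplers of~\cite{JST11,JW21} lose a factor of $\log n$, and the best
upper bound is $O(\log^3n\cdot\log(1/\delta))$. Whether this factor is needed,
for perfect or for approximate samplers, is posed as an open problem
in~\cite{JW21}. To our knowledge, $\Omega(\log^2n)$ has remained the best lower
bound for constant $\delta$. The existing arguments cannot give more: they
apply to the task of finding any non-zero coordinate, and $O(\log^2n)$ bits
suffice for that.

There are thus two gaps. For constant $\delta$ the answer lies between
$\log^2n$ and $\log^3n$, and for $\delta=1/\mathrm{poly}(n)$ it lies between
$\log^3n$ and $\log^4n$. They turn out to close in opposite directions.

Our first result concerns small $\delta$. For every constant $\nu>0$ we
construct a $(\nu,n^{-c})$-sampler with $O(\log^3n)$ bits
(Theorem~\ref{thm:upper}). Approximate samplers therefore need not pay a
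factor of $\log(1/\delta)$ for reliability. Our main result is that the same
amount of memory is needed even by a sampler that is very inaccurate and
usually fails.

\begin{theorem}[space complexity of $\ell_2$ sampling]\label{thm:main}
For all constants $\nu\ge0$ and $\delta<1$, every $(\nu,\delta)$-sampler uses
$\Omega(\log^3n)$ bits of space. This holds even if the stream has at most $n$
updates, each with $\Delta=\pm1$.
\end{theorem}

This answers the question of Jayaram and Woodruff and shows that their perfect
$\ell_2$ sampler is optimal for constant $\delta$. It also separates $p=2$ from
every fixed $p<2$. We do not determine the dependence on $\delta$ for
\emph{perfect} samplers. At $\delta=n^{-c}$ their complexity remains between
$\log^3n$ and $\log^4n$.

The proof of Theorem~\ref{thm:main} takes its main idea from the lower bound of
Bhandari, Harsha, Molli and Srinivasan~\cite{BHMS18} for hyperplane covering
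polynomials for OR, which was in turn inspired by Alon, Bar-Noy, Linial and
Peleg~\cite{ABLP91}. Their hard input is a random set whose density is a random
power of $1/2$. They define a potential to which each linear form contributes
only $O(1)$ when summed over all densities. At a typical density the potential
is small, so the forms split into a few exceptional ones and a remainder that
anti-concentration renders useless. We follow this plan with coordinates in
place of linear forms. The weight of a coordinate measures the Fisher
information that the memory holds about it, and a $\chi^2$ estimate replaces
anti-concentration.

Some other ingredients also have precedents. Sparse signals in Gaussian noise
are a standard hard instance for sparse recovery~\cite{PW11}, and so is the use
of many magnitudes to gain a logarithm in bit complexity~\cite{DIPW10}. Streams
made of many random segments that are cancelled at the end appear in reductions
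from streaming algorithms to linear sketches~\cite{HLY19,JLY26}; see
also~\cite{LNW14}. We use such streams but do not extract a sketch. Bounds on
the trace of the Fisher information under a communication constraint are used
in distributed estimation~\cite{BHO20}. Finally, our upper bound exploits the
known fact that exhaustive decoding needs fewer measurements when the noise is
very small~\cite{Wai09}.

\paragraph*{Organization:} Section~\ref{sec:prelim} fixes the model and
collects the facts we need about Gaussian noise. The upper bound is proved in
Section~\ref{sec:upper} and Theorem~\ref{thm:main} in Section~\ref{sec:lower}.
These two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:} We write $\log$ for the binary logarithm, $\ln$ for the
natural logarithm and $\norm{\cdot}$ for the Euclidean norm. Differential
entropy $h(\cdot)$ and mutual information are measured in nats. Floors of
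vectors are taken coordinatewise. We assume that $n$ is large in terms of all
fixed constants.

An algorithm \emph{uses $s$ bits} if it has at most $2^s$ memory states between
updates. It may consult a read-only random string and toss fresh coins free of
charge, and its running time is unrestricted. Its transitions are defined,
arbitrarily if necessary, on streams of every length.

For distributions $P\ll Q$ let $\chi^2(P\|Q):=\E_Q[(dP/dQ-1)^2]$. The first two
items below are standard, and the third is the Cauchy--Schwarz inequality.

\begin{proposition}\label{prop:chi}
\begin{enumerate}
\item $1+\chi^2(\bigotimes_jP_j\|\bigotimes_jQ_j)=\prod_j(1+\chi^2(P_j\|Q_j))$.
\item $\chi^2(P\|Q)$ is jointly convex in $(P,Q)$.
\item For every event $E$, $P(E)\le Q(E)+\sqrt{\chi^2(P\|Q)\,Q(E)}$.
\end{enumerate}
\end{proposition}

\begin{definition}[sensitivity]\label{def:sens}
Let $Y$ be a random vector in $\R^N$ with finite second moment, let $G$ be an
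independent standard Gaussian vector, and put $Y_u:=Y+\sqrt u\,G$ for $u>0$.
The \emph{sensitivity} of $Y$ in coordinate $i$ at noise level $u$ is
\[
\gamma_i(Y,u):=\E\Bigl[\bigl(\E[G_i\mid Y_u]\bigr)^2\Bigr].
\]
\end{definition}

The gradient of the log-density of $Y_u$, evaluated at $Y_u$, is
$-\E[G\mid Y_u]/\sqrt u$. So $\gamma_i(Y,u)/u$ is the $i$-th diagonal entry of
the Fisher information matrix of $Y_u$, and de Bruijn's identity takes the
following form.

\begin{lemma}[de Bruijn's identity~\cite{Sta59,CT06}]\label{lem:debruijn}
For $0<u_0<u_1$,
\[
h(Y_{u_1})-h(Y_{u_0})=\frac12\int_{u_0}^{u_1}\sum_{i\in[N]}\gamma_i(Y,u)\,\frac{du}{u}.
\]
\end{lemma}

Sensitivity also controls how visible a small translation is.

\begin{lemma}\label{lem:shift}
Let $0\le b\le1$, let $Q$ be the law of $Y_u$, and let $P$ be the law of
$Y_u+b\sqrt u\,e_i$. Then $\chi^2(P\|Q)\le2b^2\gamma_i(Y,u)+2b^4$.
\end{lemma}
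\begin{proof}
The law of $(Y,G+be_i)$ has density $L:=\exp(bG_i-b^2/2)$ with respect to the
law of $(Y,G)$. Hence $dP/dQ=\E[L\mid Y_u]$. Write $L-1=bG_i+L'$. Since
$\E[L]=1$, $\E[L^2]=e^{b^2}$ and $\E[G_iL]=b$, we have
$\E[L'^2]=e^{b^2}-1-b^2\le b^4$. By Jensen's inequality,
\[
\chi^2(P\|Q)=\E\Bigl[\bigl(b\E[G_i\mid Y_u]+\E[L'\mid Y_u]\bigr)^2\Bigr]
\le2b^2\gamma_i(Y,u)+2\E[L'^2].\qedhere
\]
\end{proof}

\section{Upper bound on the space for \texorpdfstring{$\ell_2$}{l2} sampling}\label{sec:upper}

The best previous construction is the following.

\begin{theorem}[\cite{JW21}]\label{thm:JW}
For every constant $c\ge2$ and every $\delta\in(0,1/2]$, there is a
$(0,\delta)$-sampler that uses $O(\log^3n\cdot\log(1/\delta))$ bits.
\end{theorem}

We show that the factor $\log(1/\delta)$ can be traded for $\log(2/\nu)$.

\begin{theorem}\label{thm:upper}
For every constant $c\ge2$ and every $\nu\in(0,1]$, there is a
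$(\nu,n^{-c})$-sampler that uses $O(\log^3n\cdot\log(2/\nu))$ bits.
\end{theorem}

We run the sampler of Theorem~\ref{thm:JW} with failure probability
$\Theta(\nu)$ and call a fallback algorithm when it fails. The fallback need
not be accurate. It is enough that it almost never fails and that it
oversamples no coordinate by more than a constant factor.

\begin{lemma}[fallback]\label{lem:fallback}
There are a constant $K_0=K_0(c)\ge1$ and an algorithm with $O(\log^3n)$ bits
that, for $x\ne0$, fails with probability $O(n^{-c-2})$ and outputs each $i$
with probability at most $K_0\pi_i(x)+O(n^{-c-2})$.
\end{lemma}

The fallback subsamples $x$ at every dyadic rate and tries to decode each
subsample. For $y\in\R^n$, let $y_{(r)}$ be obtained by keeping $r$ entries of
largest absolute value and zeroing the rest. Call $y\ne0$ \emph{compressible}
if
\[
\norm{y-y_{(r)}}\le2^{-10r}\norm{y}_\infty
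\qquad\text{for some integer }1\le r\le\log n.
\]
A single sketch with $O(\log n)$ rows handles all these values of $r$.

\begin{lemma}[decoding]\label{lem:decode}
There is a random linear sketch of $O(\log^2n)$ bits with a decoder that
returns either nothing or a pair $(i,\hat a)$. For each $y\in\Z^n$ with
$\norm{y}_\infty\le n^c$, both of the following hold with probability at least
$1-n^{-c-4}$.
\begin{itemize}
\item If $(i,\hat a)$ is returned, then $\hat a>0$ and
$\norm{y}_\infty^2/2\le\hat a\le2y_i^2$.
\item If $y$ is compressible, then a pair is returned.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A$ be an $m\times n$ matrix with independent $\mathcal N(0,1/m)$ entries,
where $m=\lceil C\log n\rceil$ for a large constant $C=C(c)$. Fix
$r\le\log n$ and a set $S$ of $r$ coordinates. The span of $y$ and
$\{e_i:i\in S\}$ has dimension $d\le r+1$. In an orthonormal basis of this
span, $A$ acts as an $m\times d$ Gaussian matrix. The squared distance of any
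one column from the span of the others is distributed as $Z/m$, where $Z$ is a
sum of $k=m-d+1\ge m/2$ squared standard Gaussians.

For $\eta=2^{-r-1}$, the Chernoff bound gives
$\Pr[Z\le\eta^2k]\le(2\eta)^k\le2^{-rm/2}$. If no column has $Z\le\eta^2k$,
the least singular value is at least $\eta/\sqrt{2d}\ge2^{-2r-1}$. Take a union
bound over $r$, the at most $n^r$ sets $S$, and the columns, and add the usual
Gaussian upper tail bounds. With probability at least $1-n^{-c-4}$, all entries
of $A$ have absolute value at most $n$, and for every $r\le\log n$ and every
$r$-sparse $v$,
\[
\norm{A(y-v)}\ge2^{-2r-1}\norm{y-v},\qquad
\norm{A(y-y_{(r)})}\le2\norm{y-y_{(r)}}.
\]
Let $\tilde A$ be $A$ with its entries clipped to $[-n,n]$ and rounded to
multiples of $n^{-5}$. On the event above, $A-\tilde A$ has operator norm at
most $n^{-4}$. So $\tilde A$ satisfies the two inequalities with the constants
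$2^{-2r-2}$ and $3$. The sketch is $\tilde Ay$, which takes $O(\log^2n)$ bits.

The decoder searches for an $r\le\log n$ and a non-zero $r$-sparse $v\in\Z^n$
with $\norm{v}_\infty\le n^c$ such that
\[
\norm{\tilde Ay-\tilde Av}\le2^{-2r-5}\norm{v}_\infty.
\]
If it finds one, it returns $(i,v_i^2)$ for an $i$ maximizing $|v_i|$. Any such
$v$ has $\norm{y-v}\le\norm{v}_\infty/8$. Thus $|y_i|\ge\frac78|v_i|$ and
$\norm{y}_\infty\le\frac98|v_i|$, which gives the first item. If $y$ is
compressible with parameter $r$, then $v=y_{(r)}$ passes the test, because
$3\cdot2^{-10r}\le2^{-2r-5}$.
\end{proof}

Fix $x\ne0$, and write $a_i:=x_i^2$ and $F:=\sum_ia_i$. Let $J$ be the set of
integers in $[-\log\log n,\ \log n+22]$, which we call \emph{levels}.
Independently for each $j\in J$, form $x^{(j)}$ by keeping each coordinate of
$x$ independently with probability $q_j:=\min\{1,2^{-j}\}$. Level $j$ is
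\emph{$\tau$-good} if $x^{(j)}$ is compressible and
$2^j\norm{x^{(j)}}_\infty^2\ge\tau$.

\begin{lemma}\label{lem:levels}
There is an absolute constant $\beta>0$ such that, for every $\eps\in[1/n,1]$,
the probability that no level is $\eps F$-good is at most $\eps^\beta$.
\end{lemma}
\begin{proof}
Put $T(\theta):=\sum_i\min\{a_i,\theta\}$. For integers $\ell\ge0$ define
\[
\theta_\ell:=\max\{\theta\ge0:T(\theta)\ge2^\ell\theta\},\qquad
F_\ell:=T(\theta_\ell)=2^\ell\theta_\ell.
\]
The sequence $F_\ell$ is non-increasing, $F_0=F$, and $F_\ell=0$ once
$2^\ell>n$. We show that each drop in this sequence gives some level a
corresponding chance of being good.

Suppose that $F_\ell>0$ and $F_{\ell+1}\le F_\ell/D$, where $1<D\le n$. For
$1\le D'\le D$, the threshold $\theta=\theta_\ell/(2D')$ is at least
$\theta_{\ell+1}$, so $T(\theta)\le2^{\ell+1}\theta=F_\ell/D'$. Moreover,
$F_\ell-T(\theta)\le\theta_\ell\cdot|\{i:a_i>\theta\}|$. Hence
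\begin{equation}\label{eq:counts}
2^\ell(1-1/D')\le|\{i:a_i>\theta\}|\le2^{\ell+1},\qquad
\sum_{i:\,a_i\le\theta}a_i\le2^{\ell+1}\theta.
\end{equation}
From now on take $\theta=\theta_\ell/(2D)$. Call $i$ \emph{large} if
$a_i>\theta$ and \emph{small} otherwise. Let $D_0:=2^{2000}$.

\begin{description}
\item[Small drop, $D<D_0$:] Take $j=\ell+22$. By \eqref{eq:counts}, exactly one
large coordinate is kept with probability at least $2^{-23}(1-1/D)$.
Independently, by Markov's inequality, the kept small coordinates have total
mass at most $2^{-20}\theta$ with probability at least $1/2$. If both events
occur, then $x^{(j)}$ is compressible with $r=1$, and level $j$ is
$(F_\ell/D)$-good. Since $1-1/D\ge(\ln D)/D_0$, this fails with probability at
most $D^{-\beta'}$, where $\beta':=2^{-24}/D_0$.

\item[Large drop, $D\ge D_0$:] Let $\lambda\ge8$ be the power of two with
$250\lambda\le\log D<500\lambda$, and take $j=\ell-\log\lambda\in J$. Consider
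three bad events.
\begin{enumerate}
\item No coordinate with $a_i>\theta_\ell/4$ is kept. By \eqref{eq:counts} with
$D'=2$, there are at least $2^{\ell-1}$ such coordinates. So this has
probability at most $e^{-\lambda/2}$ (and probability zero if $q_j=1$).
\item More than $12\lambda$ large coordinates are kept. The expected number is
at most $2\lambda$, so this has probability at most $2^{-12\lambda}$ by the
Chernoff bound.
\item The kept small coordinates have mass above
$2^\lambda\cdot2\lambda\theta$. This has probability at most $2^{-\lambda}$ by
Markov's inequality.
\end{enumerate}
Suppose none of them occurs, and let $r=12\lambda\le\log n$. Then
$y=x^{(j)}$ satisfies
\[
\norm{y-y_{(r)}}^2\le\frac{\lambda2^\lambda\theta_\ell}{D}
\le\frac{4\lambda2^\lambda}{2^{250\lambda}}\norm{y}_\infty^2
\le2^{-20r}\norm{y}_\infty^2,
\qquad
2^j\norm{y}_\infty^2\ge\frac{F_\ell}{4\lambda}\ge\frac{F_\ell}{D}.
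\]
So level $j$ fails to be $(F_\ell/D)$-good with probability at most
$3e^{-\lambda/2}\le e^{-\lambda/4}\le D^{-\beta'}$.
\end{description}

Now define $\Delta_\ell:=\max\{F_\ell,\eps F\}/\max\{F_{\ell+1},\eps F\}$. These
numbers are at least $1$, and their product is $1/\eps\le n$. If
$\Delta_\ell>1$, the argument above applies with $D=\Delta_\ell$, and
$F_\ell/\Delta_\ell\ge\eps F$. It assigns to $\ell$ a level that fails to be
$\eps F$-good with probability at most $\Delta_\ell^{-\beta'}$.

Several values of $\ell$ may be assigned the same level $j$. At most one of
them is a small drop, and the large drops have distinct values
$\lambda=2^{\ell-j}$. The sum of $\log\Delta_\ell$ over these $\ell$ is
therefore at most $5$ times its largest term. The levels are independent, so
the probability that none is $\eps F$-good is at most
$\prod_\ell\Delta_\ell^{-\beta'/5}=\eps^{\beta'/5}$.
\end{proof}

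\begin{proof}[Proof of Lemma~\ref{lem:fallback}]
Choose a constant $R$ with $\beta(R-1)\ge c+3$. Take $R$ independent copies of
the family $(x^{(j)})_{j\in J}$, and keep an independent sketch from
Lemma~\ref{lem:decode} for each subsample. This takes $O(\log^3n)$ bits. A pair
$(i,\hat a)$ decoded at level $j$ receives the score $2^j\hat a$. We output the
index with the highest score, or $\fail$ if no pair is decoded.

Let $\calG$ be the event that all decoders satisfy the two items of
Lemma~\ref{lem:decode}. Then $\Pr[\calG]\ge1-n^{-c-3}$, and on $\calG$ every
$\tau$-good level produces a score of at least $\tau/2$. By
Lemma~\ref{lem:levels} with $\eps=1/n$, the failure probability is at most
$2n^{-c-3}$.

Suppose $\calG$ holds and $i$ is output from level $j$ of some copy. Then
$a_i>0$, coordinate $i$ was kept in that subsample, and its score is at most
$2^{j+1}a_i$. Hence no level of the other $R-1$ copies is $\eps_jF$-good, where
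$\eps_j:=5\cdot2^ja_i/F$. This last event is independent of whether $i$ was
kept. By Lemma~\ref{lem:levels} it has probability at most
$\min\{1,\eps_j^2\}+n^{-c-3}$; for $\eps_j<1/n$, apply that lemma with
$\eps=1/n$. Since $q_j\le2^{-j}=5\pi_i(x)/\eps_j$,
\[
\Pr[\out=i]\le5R\,\pi_i(x)\sum_{j\in J}\min\{\eps_j^{-1},\eps_j\}+O(n^{-c-2})
\le20R\,\pi_i(x)+O(n^{-c-2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run the sampler of Theorem~\ref{thm:JW} with exponent $c+2$ and failure
probability $\delta_0:=\nu/(2K_0)$. Run the fallback independently, and use its
answer when the first sampler fails. The combined algorithm fails with
probability $O(n^{-c-2})$. It outputs $i$ with probability between
\[
(1-\delta_0)\pi_i(x)-O(n^{-c-2})\qquad\text{and}\qquad
(1+K_0\delta_0)\pi_i(x)+O(n^{-c-2}).
\]
Conditioning on not failing changes this by $O(n^{-c-2})$.
\end{proof}

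We have optimized only the space; the decoder takes time $n^{O(\log n)}$. The
free random string is not essential if non-uniformity is allowed. The output of
the fallback depends only on $x$ and the string, and there are
$2^{\mathrm{poly}(n)}$ possible vectors $x$. So, as in Newman's
theorem~\cite{New91}, some fixed list of $\mathrm{poly}(n)$ strings reproduces
all output probabilities to within $n^{-c-2}$.

\section{Lower bound on the space for \texorpdfstring{$\ell_2$}{l2} sampling}\label{sec:lower}

We use only the first $N:=\lfloor n^{1/7}\rfloor$ coordinates. Let $K\ge72$ be a
constant, let $t:=N^2$, and let
\[
I:=\bigl[\tfrac14\log N,\ \tfrac12\log N\bigr]\cap\Z.
\]
To \emph{feed} a vector $v\in\Z^N$ means to present it as $\norm{v}_1$ unit
updates, in order of coordinates. The hard input is a set of spikes of unknown
density on top of Gaussian noise. It is preceded by $t$ random masks that are
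cancelled at the end.

\begin{definition}[hard distribution]\label{def:hard}
For $u\in[N^2,N^3]$ put $\sigma:=\sqrt{tu}$. The distribution $\calD_u$ on
streams is generated as follows.
\begin{enumerate}
\item Choose $\ell\in I$ uniformly, and put $p:=2^{-\ell}$ and $H:=K2^\ell$.
Form the set $B\subseteq[N]$ of \emph{spikes} by including each coordinate
independently with probability $p$. Let $z:=\sigma\sqrt H\cdot\mathbf 1_B$.
\item Independently choose $X_1,\dots,X_t\sim\mathcal N(0,N^4\,\mathrm{Id})$ and
$G_1,\dots,G_t\sim\mathcal N(0,\mathrm{Id})$ in $\R^N$. Put
\[
V_j:=X_j+\sqrt u\,G_j+z/t\qquad(j\in[t]).
\]
\item Feed $-\lfloor X_1\rfloor,\dots,-\lfloor X_t\rfloor$ in this order, and
then feed $\lfloor V_1+\dots+V_t\rfloor$. We call these $t+1$ parts of the
stream its \emph{segments}.
\end{enumerate}
\end{definition}

Note that $H\le K\sqrt N\le N$ and $N^2\le\sigma\le N^{5/2}$. The spikes carry
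most of the $\ell_2$ mass of the final vector.

\begin{claim}\label{clm:mass}
With probability $1-o(1)$, uniformly in $u$, a stream from $\calD_u$ has at most
$n$ updates, and its final vector satisfies $x\ne0$ and
$\sum_{i\notin B}\pi_i(x)\le72/K$.
\end{claim}
\begin{proof}
We have $x=z+\sqrt u\sum_jG_j+e$, where the rounding error satisfies
$\norm{e}_\infty\le t\le\sigma$. The middle term is
$\mathcal N(0,\sigma^2\mathrm{Id})$, and $pN\ge\sqrt N$. So with probability
$1-o(1)$ we have
\[
\norm{x-z}\le3\sigma\sqrt N,\qquad |B|\ge pN/2,\qquad
\max_j\norm{X_j}_\infty\le N^3-1.
\]
In that case $\norm{z}^2\ge K\sigma^2N/2\ge36\sigma^2N$, and therefore
$\norm{x}\ge\norm{z}/2>0$. It follows that
\[
\sum_{i\notin B}\pi_i(x)\le\frac{9\sigma^2N}{K\sigma^2N/8}=\frac{72}{K}.
\]
The first $t$ segments have at most $N^6$ updates in total. The last has at
most $N^6+\norm{x}_1$, and $\norm{x}_1\le N\sigma\sqrt H+3\sigma N\le4N^4$. The
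length is thus at most $3N^6\le n$.
\end{proof}

Theorem~\ref{thm:main} is a consequence of the following statement, which says
that a small memory cannot locate even one spike.

\begin{theorem}\label{thm:dist}
There is an absolute constant $C$ with the following property. For every
algorithm that uses $s\le\log^3N$ bits and outputs an index or $\fail$, there
is $u\in[N^2,N^3]$ such that, under $\calD_u$,
\[
\Pr[\out\in B]\le\frac{CK(s+\log N)}{\log^3N}+o(1).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=144(1+\nu)$ and a $(\nu,\delta)$-sampler with $s\le\log^3N$ bits. Fix a
stream and a set $B$ that satisfy the conclusion of Claim~\ref{clm:mass}. Given
that it does not fail, the sampler outputs an index outside $B$ with
probability at most $(1+\nu)\cdot72/K+n^{1-c}\le1/2+1/n$. Hence
$\Pr[\out\in B]\ge(1-\delta)/3$ under every $\calD_u$.
Theorem~\ref{thm:dist} now gives $s=\Omega(\log^3N)=\Omega(\log^3n)$.
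\end{proof}

It remains to prove Theorem~\ref{thm:dist}. We explain the argument in
Section~\ref{sec:outline} and give the details in Section~\ref{sec:proof}.

\subsection{Proof outline}\label{sec:outline}

Suppose first that the algorithm sees only $Ax$, where $A$ has $k$ orthonormal
rows. Let $w_i$ be the squared norm of column $i$, so that $\sum_iw_i=k$. A
spike at $i$ moves the observation by $\sqrt{Hw_i}$ standard deviations of the
noise. Each coordinate is a spike with probability only $N^{-\Omega(1)}$, so
there are two cases.

\begin{description}
\item[Light coordinates, $Hw_i\ll\log N$:] The evidence for a spike at $i$ is
too weak to overcome its small prior probability. An algorithm that names a
light coordinate is almost always wrong.
\item[Heavy coordinates, $Hw_i\gtrsim\log N$:] A spike here may be recognized.
But $i$ is heavy only at densities $p\lesssim w_i/\log N$, and at density $p$
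it is a spike only with probability $p$.
\end{description}

The potential at density $p$ is the expected number of heavy spikes. Summed
over all dyadic densities, coordinate $i$ contributes a geometric series with
total $O(w_i/\log N)$. At a typical density the potential is therefore
$O(k/\log^2N)$, and finding a spike requires $k=\Omega(\log^2N)$.

A general algorithm has no matrix, so we need another source of weights. We
condition on the memory states at the ends of the masks, and take $w_i$ to be
essentially the average sensitivity of the masks in coordinate $i$. By de
Bruijn's identity, the $s$ bits of memory are shared among $\Theta(\log N)$
scales of the noise level $u$. For some $u$, then, the total weight is
$O(1+s/\log N)$. This supplies the third logarithm.

Sensitivity describes only translations that are small compared to the noise,
whereas a spike is much larger than the noise. This is why we use many masks.
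Each $V_j$ carries a $1/t$ share of the spike but a $1/\sqrt t$ share of the
noise, so each share of the spike is a small translation. Multiplying the $t$
resulting $\chi^2$ bounds recovers the estimate for a linear sketch, up to a
constant in the exponent.

\subsection{Proof of Theorem~\ref{thm:dist}}\label{sec:proof}

Let $\omega$ contain all the randomness of the algorithm: its read-only string,
and a separate supply of fresh coins for each segment. Let $M_0$ be the initial
state and $M_j$ the state after segment $j$. For $j\le t$, the state $M_j$ is a
function of $(\omega,M_{j-1},X_j)$. Define the \emph{transcript}
\[
\calT:=(\omega,M_1,\dots,M_t).
\]
Its distribution does not depend on $u$. The tuple $(\calT,X_1,\dots,X_t)$ is
independent of $(\ell,B,G_1,\dots,G_t)$, and the output is a function of
$(\calT,V_1,\dots,V_t)$.

For fixed $\omega$, prescribing $M_1,\dots,M_t$ imposes one condition on each
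$X_j$ separately. Consequently $X_1,\dots,X_t$ are independent given $\calT$,
and the conditional law of $X_j$ depends only on $(\omega,M_{j-1},M_j)$. We
write $X_j^{\calT}$ for a random vector with this law. It is a Gaussian vector
conditioned on an event of positive probability, so it has finite second
moment.

\begin{definition}[potential function]\label{def:potential}
Given $\calT$ and $u$, the \emph{weight} of coordinate $i$ and the
\emph{total weight} are
\[
w_i:=\frac1N+\frac1t\sum_{j\in[t]}\gamma_i(X_j^{\calT},u),\qquad
W:=\sum_{i\in[N]}w_i.
\]
Coordinate $i$ is \emph{heavy at $\ell$} if $w_i>2^{-\ell}\ln N/(16K)$, and
\emph{light at $\ell$} otherwise. The \emph{potential} is
\[
\Phi_\ell:=2^{-\ell}\cdot|\{i\in[N]:i\text{ is heavy at }\ell\}|.
\]
\end{definition}

We need three properties of these quantities.

\begin{proposition}[total weight]\label{prop:weight}
There is $u\in[N^2,N^3]$ for which $\E_{\calT}[W]\le1+(2s+1)/\ln N$.
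\end{proposition}

\begin{proposition}[average potential]\label{prop:potential}
For every $u$ and $\calT$,
\[
\E_{\ell\in I}[\Phi_\ell]\le\frac{32KW}{|I|\ln N}.
\]
\end{proposition}

\begin{proposition}[light coordinates]\label{prop:light}
For every $u$, $\calT$ and $\ell\in I$,
\[
\Pr[\out\in B\text{ and }\out\text{ is light at }\ell\mid\calT,\ell]
\le2N^{-1/4}+2\sqrt{KW}\,N^{-1/16}.
\]
\end{proposition}

We first derive the theorem from these propositions, and then prove them.

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Choose $u$ as in Proposition~\ref{prop:weight}. Given $\calT$ and $\ell$, the
set of heavy coordinates is fixed, and each of them lies in $B$ with
probability $2^{-\ell}$. So $B$ contains a heavy coordinate with probability at
most $\Phi_\ell$. Add the bound of Proposition~\ref{prop:light} and average
over the independent variables $\ell$ and $\calT$. By
Proposition~\ref{prop:potential} and Jensen's inequality,
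\[
\Pr[\out\in B]\le\frac{32K\E[W]}{|I|\ln N}+2N^{-1/4}
+2\sqrt{K\E[W]}\,N^{-1/16}.
\]
We have $|I|\ge\frac15\log N$ and $\E[W]=O((s+\log N)/\log N)$, so the first
term has the required form. Since $s\le\log^3N$, the other two terms are
$o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Fix $j\in[t]$. The vector $X_j$ is independent of $(\omega,M_{j-1})$, and $M_j$
takes at most $2^s$ values. Hence
\[
h(X_j\mid\calT)=h(X_j\mid\omega,M_{j-1},M_j)\ge h(X_j)-s\ln2\ge h(X_j)-s.
\]
Adding independent noise does not decrease entropy, and conditioning does not
increase it. Therefore
\begin{align*}
h(X_j+NG_j\mid\calT)&\ge h(X_j)-s,\\
h(X_j+N^{3/2}G_j\mid\calT)&\le h(X_j+N^{3/2}G_j)
=h(X_j)+\frac N2\ln\Bigl(1+\frac{N^3}{N^4}\Bigr)\le h(X_j)+\frac12.
\end{align*}
Apply Lemma~\ref{lem:debruijn} to $X_j^{\calT}$ with $u_0=N^2$ and $u_1=N^3$,
and take the expectation over $\calT$. This gives
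\[
\int_{N^2}^{N^3}\E_{\calT}\Bigl[\sum_{i\in[N]}\gamma_i(X_j^{\calT},u)\Bigr]
\frac{du}{u}\le2s+1.
\]
Averaging over $j$ yields
$\int_{N^2}^{N^3}(\E_{\calT}[W]-1)\,du/u\le2s+1$. The measure $du/u$ gives this
interval mass $\ln N$, so some $u$ satisfies the claimed bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:potential}]
Coordinate $i$ is heavy exactly at those $\ell$ with $2^{-\ell}<16Kw_i/\ln N$.
The sum of $2^{-\ell}$ over all such integers is at most $32Kw_i/\ln N$.
Summing over $i$ gives $\sum_{\ell\in I}\Phi_\ell\le32KW/\ln N$.
\end{proof}

The last proposition rests on the following estimate. Fix $u$, $\calT$ and
$\ell$, and condition on $\calT$ and $\ell$ for the rest of the section. Let
$P_i$ and $Q_i$ be the laws of $(V_1,\dots,V_t)$ given $i\in B$ and given
$i\notin B$, respectively.

\begin{claim}\label{clm:chi}
For every $i\in[N]$, $\chi^2(P_i\|Q_i)\le\exp(2Hw_i)-1$.
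\end{claim}
\begin{proof}
The set $B\setminus\{i\}$ has the same distribution under both conditionings.
By convexity (Proposition~\ref{prop:chi}), it suffices to prove the bound with
this set fixed. Then $V_1,\dots,V_t$ are independent under both laws. If
$i\notin B$, the vector $V_j$ is distributed as a fixed translate of
$X_j^{\calT}+\sqrt u\,G_j$. If $i\in B$, it is translated further by
\[
\frac{\sigma\sqrt H}{t}\,e_i=b\sqrt u\,e_i,\qquad\text{where }
b^2=\frac Ht\le\frac1N.
\]
A common translation does not change $\chi^2$. So Lemma~\ref{lem:shift} and the
product rule in Proposition~\ref{prop:chi} bound $1+\chi^2$ by
\[
\prod_{j\in[t]}\bigl(1+2b^2\gamma_i(X_j^{\calT},u)+2b^4\bigr)
\le\exp\Bigl(2H\Bigl(b^2+\frac1t\sum_{j\in[t]}\gamma_i(X_j^{\calT},u)\Bigr)\Bigr)
\le\exp(2Hw_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
Let $\Lambda$ be the set of coordinates that are light at $\ell$. For
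$i\in\Lambda$ we have $2Hw_i\le\frac18\ln N$. Claim~\ref{clm:chi} and the
inequality $e^y-1\le ye^y$ give
\begin{equation}\label{eq:chisum}
\sum_{i\in\Lambda}\chi^2(P_i\|Q_i)\le2HWN^{1/8}=\frac{2KWN^{1/8}}{p}.
\end{equation}
Let $E_i$ be the event $\{\out=i\}$. With $\calT$ fixed, it is determined by
$(V_1,\dots,V_t)$. These events are disjoint, and $\Pr[E_i]\ge(1-p)Q_i(E_i)$.
Hence
\begin{equation}\label{eq:qsum}
\sum_{i\in\Lambda}Q_i(E_i)\le\frac1{1-p}\le2.
\end{equation}
By Proposition~\ref{prop:chi}, the Cauchy--Schwarz inequality,
\eqref{eq:chisum} and \eqref{eq:qsum},
\begin{align*}
\Pr[\out\in B\cap\Lambda]=p\sum_{i\in\Lambda}P_i(E_i)
&\le p\sum_{i\in\Lambda}Q_i(E_i)
+p\Bigl(\sum_{i\in\Lambda}\chi^2(P_i\|Q_i)\Bigr)^{1/2}
\Bigl(\sum_{i\in\Lambda}Q_i(E_i)\Bigr)^{1/2}\\
&\le2p+2\sqrt{KWpN^{1/8}}.
\end{align*}
The proposition follows because $p\le N^{-1/4}$.
\end{proof}

\end{document}
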